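\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Local discretizations of the Kundu--Eckhaus equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in a natural class of linearizable discretizations of the Kundu--Eckhaus equation, all those which are local. We obtain a six point equation, a Yang--Baxter map and explicit equations of any order of accuracy, and we prove their convergence for all initial data of finite mass.
\end{abstract}

\section{Introduction}

The Kundu--Eckhaus equation
\begin{equation}\label{KE}
i\psi_t+\psi_{xx}+2\psi\,(|\psi|^2)_x+|\psi|^4\psi=0
\end{equation}
is one of the few equations of nonlinear Schr\"odinger type whose Cauchy problem is solved by a change of the dependent variable. It goes back to Kundu \cite{kundu}, who reached it by gauge transformations, and to Eckhaus, who met it in multiscale expansions \cite{CE}. Its solutions were studied in detail by Calogero and De Lillo \cite{CD}.

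A lattice version, only ``quasi'' integrable, was proposed by Ablowitz, Ahrens and De Lillo \cite{AAD}. Levi and Scimiterna \cite{LS} related eq.~(\ref{KE}) to the complex Burgers equation by a Miura transformation and derived two exactly linearizable discretizations. Their differential difference equation is local, but their completely discrete equation contains an auxiliary field which is a sum over infinitely many sites. A similar difficulty occurs in the scheme of Ablowitz and Ladik \cite{AL}. For lattices solved by inverse scattering it has been overcome by Suris \cite{suris} and by Tsuchida \cite{tsuchida}, who computes the auxiliary fields algebraically from conservation laws. For eq.~(\ref{KE}) we know of no completely discrete equation which is both local and linearizable, and of no convergence theorem for a linearizable one.

Here we let both the linear scheme and the lattice transformation vary. We prove that the resulting equation is local if and only if the scheme is unitary and the transformation is exactly that of \cite{LS}. So the nonlocality found in \cite{LS} cannot be removed by adjusting the transformation within this class, while it disappears for every unitary scheme. Among the local equations we find a scalar one on six points, a nearest neighbour Yang--Baxter map, and explicit equations of arbitrarily high order. They conserve the mass and converge for every initial datum in $L^2$, whereas the equation of \cite{LS} does not when $\tau/h^2$ is fixed. Our elimination of the auxiliary field follows the idea of \cite{tsuchida}. The locality of the flux of a banded unitary operator, which we also use, underlies the index theory of quantum walks \cite{kitaev,GNVW}.

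Section \ref{s2} recalls the linearization of eq.~(\ref{KE}) and gives a stability estimate for it. In Section \ref{s3} we characterize and construct the local discretizations. Section \ref{s4} is devoted to their continuous limit.

\section{The Kundu--Eckhaus equation and its linearization}\label{s2}

For $\psi\in L^2(\mathbb R)$ let us define $\phi=E\psi$ by
\begin{equation}\label{E}
\phi=\sqrt P\,\psi,\qquad
P=\exp\Bigl(2\int_{-\infty}^x|\psi|^2dx'\Bigr)=1+2\int_{-\infty}^x|\phi|^2dx'.
\end{equation}
The two expressions of $P$ show that $E$ is a continuous bijection of $L^2$ which, together with its inverse, preserves the Sobolev spaces $H^q$, $q=1,2,\dots$. It takes eq.~(\ref{KE}) into $i\phi_t+\phi_{xx}=0$ \cite{CD}, and
\begin{equation}\label{miura}
u=\frac{\phi_x}{\phi}=\frac{\psi_x}{\psi}+|\psi|^2
\end{equation}
solves the complex Burgers equation $iu_t+u_{xx}+2uu_x=0$ \cite{LS}. The solution with Schwartz initial datum $\psi_0$ is thus
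\begin{equation}\label{sol}
\psi(t)=E^{-1}e^{it\partial_x^2}E\psi_0 .
\end{equation}

The map $E^{-1}$ is Lipschitz on the whole of $L^2$. Indeed, a variation $\eta$ of $\phi$ produces the variations
\[
\delta P=4\operatorname{Re}\int_{-\infty}^x\bar\phi\,\eta\,dx',\qquad
\delta\psi=\frac{\eta}{\sqrt P}-\frac{\phi\,\delta P}{2P^{3/2}} .
\]
By the Schwarz inequality $|\delta P|^2\le 8(P-1)\|\eta\|^2$. As $P_x=2|\phi|^2$, the squared norm of the last term of $\delta\psi$ is at most $\|\eta\|^2\int P_xP^{-2}dx\le\|\eta\|^2$. So $\|\delta\psi\|\le2\|\eta\|$ and, integrating along a segment,
\begin{equation}\label{lip}
\|E^{-1}\phi-E^{-1}\tilde\phi\|\le 2\|\phi-\tilde\phi\| .
\end{equation}
In particular eq.~(\ref{sol}) is the unique continuous extension of the classical flow to $L^2$. This is what we mean by the solution for data in $L^2$.

\section{Local discretizations}\label{s3}

We set $x=nh$, $t=m\tau$, and denote by a prime the shift $m\to m+1$. The norm of $\ell^2$ is $\|\phi\|^2=h\sum_n|\phi_n|^2$, and $\Pi_n$ is the projection on the sites $j<n$. A \emph{difference operator} of range $r$ and period $d$ is a matrix with $A_{nj}=0$ for $|n-j|>r$ and $A_{n+d,j+d}=A_{nj}$. We consider all the linear schemes
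\begin{equation}\label{lin}
A\phi'=B\phi,\qquad U=A^{-1}B,
\end{equation}
where $A$, $B$ are difference operators of period $d$ and $A$ is invertible on $\ell^2$. If we group the sites $d$ at a time, $A$ and $B$ become $d\times d$ matrices of Laurent polynomials in the shift $z$, with $\det A\ne0$ on $|z|=1$. Hence the entries of $U$ decay exponentially away from the diagonal. The scheme is \emph{nontrivial} if some column of $U$ has at least two nonzero entries.

As lattice analogues of eq.~(\ref{E}) we admit all the transformations
\begin{equation}\label{gen}
\phi_n=S_n\psi_n,\qquad S_n=\prod_{j<n}F(|\psi_j|^2),\qquad F(y)=1+hy+O(y^2),
\end{equation}
with $F$ complex valued and analytic at $y=0$. A further factor $1+O(|\psi_n|^2)$, analytic in $|\psi_n|^2$, could be absorbed by a point transformation of $\psi_n$. The function $P_n=|S_n|^2$ solves $P_n=\prod_{j<n}|F(|\phi_j|^2/P_j)|^2$. For small $\|\phi\|$ the right hand side is a contraction of the set $1\le P_n\le2$ in the supremum norm. So eq.~(\ref{gen}) is invertible near the origin of $\ell^2$, and $S_n$ depends continuously on $\phi$, uniformly in $n$.

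Eqs.~(\ref{lin}, \ref{gen}) define a nonlinear evolution $\psi\mapsto\psi'$. We call it \emph{local} if, for all small $\psi\in\ell^2$, it satisfies an equation
\begin{equation}\label{loc}
(A\psi'-B\psi)_n=G_n(\psi_{n-r},\dots,\psi_{n+r};\psi'_{n-r},\dots,\psi'_{n+r})
\end{equation}
for some $r$, where $G_n=G_{n+d}$ is smooth near the origin and vanishes there with its first derivatives. By the implicit function theorem in $\ell^2$, eq.~(\ref{loc}) then has no other small solution $\psi'$. Regularity at the origin is essential in this definition, since by taking quotients, as in eq.~(\ref{miura}), one gets a singular relation on finitely many sites from any scheme.

\subsection{The locality conditions}

Let us first assume that the scheme is nontrivial and the evolution is local. We probe the field far to its right with a weak pulse. Take $\phi$ small and $f$ such that $Bf\ne0$, both of finite support, and let
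\[
\phi^{(N)}_n=\phi_n+\frac1N f_{n-N},\qquad N=d,2d,3d,\dots
\]
Then $\phi^{(N)}\to\phi$ and $U\phi^{(N)}\to U\phi$ in $\ell^2$. As $U\phi$ decays exponentially, for each fixed $n$ we have
\[
N\psi^{(N)}_{N+n}\to\frac{f_n}{S_\infty},\qquad
N\psi'^{(N)}_{N+n}\to\frac{(Uf)_n}{S'_\infty},
\]
where $S_\infty$ and $S'_\infty$ are the complete products (\ref{gen}) belonging to $\phi$ and $U\phi$. We multiply eq.~(\ref{loc}) at the site $N+n$ by $N$. The right hand side is $O(1/N)$, and in the limit we get $(Bf)_n(1/S'_\infty-1/S_\infty)=0$. Therefore
\begin{equation}\label{cons}
S'_\infty=S_\infty .
\end{equation}

We now expand eq.~(\ref{cons}) in the amplitude. Write $|F(y)|^2=1+2hy+cy^k+O(y^{k+1})$, with $k\ge2$ and with $c\neq0$ unless $|F|^2$ is affine. For $\phi=\varepsilon f$, $f\in\ell^2$, we have $P_n=1+O(\varepsilon^2)$ uniformly in $n$, so that
\begin{align*}
P_\infty&=1+\sum_nP_n\bigl[|F(|\phi_n|^2/P_n)|^2-1\bigr]\\
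&=1+2\varepsilon^2\|f\|^2+c\,\varepsilon^{2k}\sum_n|f_n|^{2k}+O(\varepsilon^{2k+2}).
\end{align*}
At order $\varepsilon^2$ eq.~(\ref{cons}) gives $\|Uf\|=\|f\|$ for all $f$ of finite support. The symbol of $U$ is a square matrix, so $U$ is unitary. If $c\ne0$, the order $\varepsilon^{2k}$ with $f_n=\delta_{nj}$ gives
\begin{equation}\label{col}
\sum_n|U_{nj}|^{2k}=1=\sum_n|U_{nj}|^2 .
\end{equation}
Then each column of $U$ has a single nonzero entry, which we excluded. Thus $|F|^2=1+2hy$. Finally, suppose that $\arg F=cy^k+O(y^{k+1})$ with $c\ne0$, where necessarily $k\geq2$. Then $\arg S_\infty=c\,\varepsilon^{2k}\sum_n|f_n|^{2k}+O(\varepsilon^{2k+2})$, and we arrive again at eq.~(\ref{col}). So $F=\sqrt{1+2hy}$.

With this $F$, eq.~(\ref{gen}) is the transformation of \cite{LS},
\begin{equation}\label{Eh}
\begin{gathered}
\phi_n=\sqrt{P_n}\,\psi_n,\qquad s_n=\sqrt{1+2h|\psi_n|^2},\\
P_n=\prod_{j<n}s_j^2=1+2\|\Pi_n\phi\|^2 .
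\end{gathered}
\end{equation}
It is a bijection $E_h:\psi\mapsto\phi$ of the whole of $\ell^2$. A unitary scheme conserves the mass
\begin{equation}\label{mass}
M=\frac12\sum_n\log\bigl(1+2h|\psi_n|^2\bigr)=\frac12\log\bigl(1+2\|\phi\|^2\bigr).
\end{equation}

Conversely, let us assume eq.~(\ref{Eh}) and that $U$ is unitary. We write $U=B_0/\delta$, where $\delta=\det A$ and $B_0$ is a Laurent polynomial matrix. Since $\mathbb C[z,z^{-1}]$ is a principal ideal domain, the Hermite normal form gives
\[
\begin{pmatrix}\delta I\\ B_0\end{pmatrix}=V\begin{pmatrix}H\\ 0\end{pmatrix},
\]
where $H$ is $d\times d$ and $V$, $V^{-1}$ are Laurent polynomial matrices. Let $\tilde A$, $\tilde B$ be the two blocks of the first $d$ columns of $V$, and $X$, $Y$ those of the first $d$ rows of $V^{-1}$. From $\tilde AH=\delta I$ and $\tilde BH=B_0$ we see that $\tilde A$ is invertible on $\ell^2$ and $U=\tilde B\tilde A^{-1}$. Moreover $X\tilde A+Y\tilde B=I$. Thus $w=\tilde A^{-1}\phi$ satisfies
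\[
\phi=\tilde Aw,\qquad\phi'=\tilde Bw,\qquad w=X\phi+Y\phi',
\]
and eq.~(\ref{Eh}) gives
\[
P'_n-P_n=2\langle w,Q_nw\rangle,\qquad Q_n=\tilde B^*\Pi_n\tilde B-\tilde A^*\Pi_n\tilde A .
\]
Let $\rho$ bound the ranges of $\tilde A$ and $\tilde B$. The columns $j\ge n+\rho$ of $Q_n$ vanish because of $\Pi_n$. The columns $j<n-\rho$ are those of $\tilde B^*\tilde B-\tilde A^*\tilde A$, which is zero by unitarity. As $Q_n$ is Hermitian, the same rows vanish. So $P'_n-P_n=\mathcal Q_n(\phi,\phi')$ is a Hermitian form in finitely many values of $\phi$ and $\phi'$ near the site $n$.

For fixed $n$ we introduce $R_n=\sqrt{P'_n/P_n}$ and $g_j=\phi_j/\sqrt{P_n}$, that is
\[
g_j=\psi_j\prod_{n\le k<j}s_k\quad(j\ge n),\qquad
g_j=\psi_j\prod_{j\le k<n}s_k^{-1}\quad(j<n),
\]
and we define $g'$ in the same way from $\psi'$. Then
\begin{equation}\label{pair}
R_n^2-1=\mathcal Q_n(g,R_ng'),\qquad R_n(Ag')_n=(Bg)_n .
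\end{equation}
The first equation is quadratic in $R_n$ and reduces to $R_n^2=1$ at the origin. For small fields it has exactly one positive root. This root is a real analytic function of finitely many $\psi_j$, $\psi'_j$, and differs from $1$ by terms of second order. Since $g_j=\psi_j$ up to cubic terms, the second equation takes the form (\ref{loc}). We have proved the following.

\begin{theorem}\label{t1}
For a nontrivial scheme (\ref{lin}), the evolution defined by eq.~(\ref{gen}) is local if and only if $U$ is unitary and $F(y)=\sqrt{1+2hy}$.
\end{theorem}

The completely discrete equation of \cite{LS} comes from the Euler scheme $U=1+i\tau\Delta$, where $(\Delta\phi)_n=(\phi_{n+1}-2\phi_n+\phi_{n-1})/h^2$. This operator is not unitary, so no choice of $F$ makes the equation local.

Theorem \ref{t1} concerns small fields. From now on we use eq.~(\ref{Eh}) and construct local equations which hold for large fields too.

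\subsection{A six point equation}

Let us take the Crank--Nicolson scheme
\begin{equation}\label{CN}
\frac i\tau(\phi'-\phi)+\frac12\Delta(\phi'+\phi)=0,
\end{equation}
which is unitary and has period $1$. If it holds at the site $n$, then $w=\phi+\phi'$ satisfies
\begin{equation}\label{flux}
2h\bigl(|\phi'_n|^2-|\phi_n|^2\bigr)=-\frac\tau h\bigl[\im(\bar w_nw_{n+1})-\im(\bar w_{n-1}w_n)\bigr],
\end{equation}
as follows from $|\phi'_n|^2-|\phi_n|^2=\operatorname{Re}[\bar w_n(\phi'_n-\phi_n)]$. Summing, we get $P'_n-P_n=-(\tau/h)\im(\bar w_{n-1}w_n)$. The first of eqs.~(\ref{pair}) becomes
\begin{equation}\label{quad}
(1+\alpha'_n)R_n^2+2\beta_nR_n-(1-\alpha_n)=0,
\end{equation}
where
\[
\alpha_n=\frac\tau h\,\frac{\im(\bar\psi_{n-1}\psi_n)}{s_{n-1}},\qquad
\beta_n=\frac\tau{2h}\im\Bigl(\frac{\bar\psi_{n-1}\psi'_n}{s_{n-1}}+\frac{\bar\psi'_{n-1}\psi_n}{s'_{n-1}}\Bigr).
\]
When $|\alpha_n|<1$ and $|\alpha'_n|<1$ it has a single positive root, and we obtain
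\begin{subequations}\label{six}
\begin{align}
&\frac i\tau(R_n\psi'_n-\psi_n)+\frac{1}{2h^2}(R_nL'_n+L_n)=0,\label{sixa}\\
&L_n=s_n\psi_{n+1}-2\psi_n+\frac{\psi_{n-1}}{s_{n-1}},\\
&R_n=\frac{\sqrt{\beta_n^2+(1-\alpha_n)(1+\alpha'_n)}-\beta_n}{1+\alpha'_n},\label{sixc}
\end{align}
\end{subequations}
\emph{the local difference difference Kundu--Eckhaus equation}. It involves only the sites $n-1$, $n$, $n+1$ at two consecutive times.

Eq.~(\ref{six}) has no spurious solutions. Let $\psi,\psi'\in\ell^2$ satisfy it, with $|\alpha_n|,|\alpha'_n|<1$ for all $n$. Eq.~(\ref{sixa}) says that the pair $(g,R_ng')$ solves eq.~(\ref{CN}) at the site $n$. With $w=g+R_ng'$, eq.~(\ref{quad}) reads $R_n^2-1=-(\tau/h)\im(\bar w_{n-1}w_n)$. Adding eq.~(\ref{flux}) we find
\[
R_n^2s_n'^2-s_n^2=-\frac\tau h\im(\bar w_nw_{n+1}).
\]
After division by $s_n^2$, this says that $R_ns'_n/s_n$ solves eq.~(\ref{quad}) at the site $n+1$. Being positive, it equals $R_{n+1}$. So $R_n^2P_n/P'_n$ does not depend on $n$, and the limit $n\to-\infty$ shows that it is $1$. Multiplying eq.~(\ref{sixa}) by $\sqrt{P_n}$ we recover eq.~(\ref{CN}).

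The condition on $\alpha_n$ can be checked on the initial datum. Let $(D\phi)_n=(\phi_{n+1}-\phi_n)/h$. Since $\alpha_n=\tau\im(\bar\phi_{n-1}\phi_n)/(hP_n)$ and $\sup_n|f_n|^2\le\|f\|\,\|Df\|$, we have
\begin{equation}\label{alpha}
|\alpha_n|\le\tau\min\Bigl\{\|\phi\|^{1/2}\,\|D\phi\|\,\|D^2\phi\|^{1/2},\ \frac{\|\phi\|^2}{2h^2}\Bigr\}.
\end{equation}
All these norms are conserved, because $U$ is unitary and commutes with $D$. In conclusion:

\begin{theorem}\label{t2}
If the right hand side of eq.~(\ref{alpha}) is less than $1$ at $m=0$, then eq.~(\ref{six}) has one and only one solution in $\ell^2$, defined for all $m\in\mathbb Z$, with $|\alpha_n|<1$ everywhere. It is $E_h^{-1}U^mE_h\psi$, where $\psi$ is the initial datum and $U$ is given by eq.~(\ref{CN}), and it conserves the mass (\ref{mass}).
\end{theorem}

The first bound in eq.~(\ref{alpha}) requires no relation between $\tau$ and $h$. The discrete Miura transformation of \cite{LS}, $1+hu_n=s_n\psi_{n+1}/\psi_n=\phi_{n+1}/\phi_n$, is unchanged. Where the field does not vanish, it takes these solutions into solutions of the discrete Burgers equation
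\[
(1+hu'_n)(1-\Lambda'_{n+1})(1+\Lambda_n)=(1+hu_n)(1+\Lambda_{n+1})(1-\Lambda'_n),
\]
with $\Lambda_n=\frac{i\tau}{2h}\bigl(u_n-\frac{u_{n-1}}{1+hu_{n-1}}\bigr)$. Indeed eq.~(\ref{CN}) reads $\phi'_n(1-\Lambda'_n)=\phi_n(1+\Lambda_n)$.

\subsection{Explicit equations}

Let now $U$ be itself a unitary difference operator, of range $r$. We fix $n$ and split $\phi=\phi^-+\phi^0+\phi^+$ into the parts supported on $j<n-r$, $|j-n|\le r$ and $j>n+r$. Then $U\phi^-$ is supported on $j<n$ and $U\phi^+$ on $j>n$. Moreover $\langle U\phi^-,\Pi_nU\phi^0\rangle=\langle U\phi^-,U\phi^0\rangle=0$. Therefore
\begin{equation}\label{split}
\phi'_n=(U\phi^0)_n,\qquad P'_n=P_{n-r}+2\|\Pi_nU\phi^0\|^2 .
\end{equation}
Setting $\phi^0=\sqrt{P_{n-r}}\,\xi$, the factor $P_{n-r}$ cancels from $\psi'_n$ and we get
\begin{equation}\label{expl}
\psi'_n=\frac{(U\xi)_n}{\sqrt{1+2\|\Pi_nU\xi\|^2}},\qquad
\xi_j=\begin{cases}\psi_j\prod_{n-r\le k<j}s_k,&|j-n|\le r,\\ 0,&|j-n|>r,\end{cases}
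\end{equation}
\emph{the explicit Kundu--Eckhaus equation} associated with $U$. Its denominator is never less than $1$. Together with Theorem \ref{t1} for $A=I$, this gives:

\begin{theorem}\label{t3}
For every unitary difference operator $U$, the evolution $E_h^{-1}UE_h$ is given on the whole of $\ell^2$ by eq.~(\ref{expl}), which has the same range as $U$. These are the only local evolutions obtained from nontrivial schemes with $A=I$.
\end{theorem}

A Laurent polynomial of modulus $1$ on the circle is a monomial, so a nontrivial example must have period at least $2$ (cf.\ \cite{meyer}).

Eq.~(\ref{expl}) makes sense, and is linearizable, without any decay of $\psi$. It is enough to choose $P_0>0$, to set $P_{n+1}=s_n^2P_n$ and to define $\phi'$, $P'$ by eq.~(\ref{split}). The relation $P'_{n+1}-P'_n=2h|\phi'_n|^2$ is an identity in finitely many $\phi_j$, so it still holds and the procedure can be iterated.

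The simplest example is built from the matrix $W_\lambda=(1+i\lambda\sigma)/(1+i\lambda)$, where $\sigma$ exchanges two neighbouring sites and $\lambda=\tau/h^2$. One time step applies $W_\lambda$ first to all the pairs $(2l,2l+1)$ and then to all the pairs $(2l+1,2l+2)$. This is the classical even--odd splitting \cite{deraedt}, in the form used in \cite{VZP}. Each layer leaves $P_n$ unchanged at the first site of each of its pairs. So, with $\gamma=i\lambda/(1+i\lambda)$, the pair $(\psi_n,\psi_{n+1})$ is transformed by the map
\begin{equation}\label{YB}
\mathcal W_\lambda:\quad
\hat\psi_n=(1-\gamma)\psi_n+\gamma s_n\psi_{n+1},\qquad
\hat\psi_{n+1}=\frac{\gamma\psi_n+(1-\gamma)s_n\psi_{n+1}}{\sqrt{1+2h|\hat\psi_n|^2}} .
\end{equation}
On three sites, $\mathcal W^{12}_\lambda$ and $\mathcal W^{23}_\lambda$ are conjugate to $W^{12}_\lambda$ and $W^{23}_\lambda$ by one and the same bijection (\ref{Eh}). As $W_\lambda$ is Yang's solution of the Yang--Baxter equation \cite{yang}, it follows that
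\[
\mathcal W^{12}_\lambda\,\mathcal W^{23}_{\lambda+\mu}\,\mathcal W^{12}_\mu
=\mathcal W^{23}_\mu\,\mathcal W^{12}_{\lambda+\mu}\,\mathcal W^{23}_\lambda ,
\]
i.e.\ eq.~(\ref{YB}) is a Yang--Baxter map, written in braid form.

\section{The continuous limit}\label{s4}

We use the following facts on Daubechies wavelets \cite{daub,strang}. For every $N\ge1$ there are a finite real sequence $c_j$ and a bounded real function $\chi$, supported in $[0,2N-1]$ and with $\int\chi=1$, having these properties.
\begin{itemize}
\item[(W1)] The map $Z\phi=\bigl(\sum_jc_j\phi_{2l+j},\ \sum_j(-1)^jc_{1-j}\phi_{2l+j}\bigr)_{l\in\mathbb Z}$ is unitary from $\ell^2$ onto $\ell^2\oplus\ell^2$, and $\sum_j(-1)^jc_{1-j}\,j^k=0$ for $0\le k<N$.
\item[(W2)] The map $(J\phi)(x)=\sum_n\phi_n\chi(x/h-n)$ is an isometry of $\ell^2$ into $L^2$, and $\|f-JJ^*f\|\le Ch^p\|f\|_{H^p}$ for $1\le p\le N$.
\end{itemize}

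Let us consider a family of unitary schemes of fixed period $d$, with $\tau=\tau(h)$ and $h\le1$. We say that it has \emph{order} $p$ if there are constants $K$ and $0<\kappa_0\le\pi/d$, an integer $q\ge p$, and a $d$-periodic sequence $\theta_n(\kappa)$, continuous in $\kappa$, such that the wave $e_n=\theta_n(\kappa)e^{i\kappa n}$ satisfies
\begin{equation}\label{order}
|\theta_n(\kappa)-1|\le K|\kappa|^p,\qquad
\bigl|(Ue)_n-e^{-i\tau k^2}e_n\bigr|\le K\tau h^p(1+|k|)^q
\end{equation}
whenever $\kappa=kh$ and $|\kappa|\le\kappa_0$. When $\lambda=\tau/h^2$ is fixed, the second condition holds with $q=p+2$ as soon as its left hand side is $O(\kappa^{p+2})$.

The symbol of the scheme (\ref{CN}) is $\exp(-2i\arctan\frac{\tau\Omega}2)$, with $\Omega=4h^{-2}\sin^2\frac{kh}2$. It differs from $e^{-i\tau k^2}$ by at most $\tau(h^2k^4+\tau^2k^6)/12$. So, for $\tau\le h$, eq.~(\ref{six}) has order $2$, with $\theta=1$ and $q=6$.

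For the map (\ref{YB}) with fixed $\lambda>0$, the scheme acts on $(\theta_0,\theta_1)$ by the matrix $\mathcal M(-\kappa)\mathcal M(\kappa)$, where
\[
\mathcal M(\kappa)=\begin{pmatrix}1-\gamma&\gamma e^{i\kappa}\\ \gamma e^{-i\kappa}&1-\gamma\end{pmatrix}.
\]
Its eigenvalues solve $(\zeta-1)(\zeta-(1-2\gamma)^2)=-4\gamma^2\zeta\sin^2\kappa$. At $\kappa=0$ the eigenvalue $1$ is simple, with eigenvector $(1,1)$. It continues to an even analytic function $\zeta=1-\frac{\gamma}{1-\gamma}\kappa^2+O(\kappa^4)=e^{-i\lambda\kappa^2}+O(\kappa^4)$, with eigenvector $(1,1)+O(\kappa)$. So this scheme has order $1$, with $q=3$.

Explicit schemes of any order $p$ are obtained by completing a dissipative scheme to a unitary one, a device familiar from filter banks and quantum signal processing \cite{haah}. We fix $\lambda>0$ and set $N=p+2$ and $y=\sin^2\kappa$. Near $\kappa=0$ the function $e^{-i\lambda\kappa^2}=\exp(-i\lambda\arcsin^2\sqrt y)$ is analytic in $y$. Let $a_0(y)$ be its Taylor polynomial of degree $N-1$. As $|a_0|^2=1+O(y^N)$, there is a positive integer $\nu$ such that $|a_0|^2\le1+2\nu y^N$ on $[0,1]$. Then $a=a_0(y)(1-y^N)^\nu$ is a trigonometric polynomial in $2\kappa$, with
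\[
|a|^2\le e^{2\nu y^N}e^{-2\nu y^N}=1,\qquad a=e^{-i\lambda\kappa^2}+O(\kappa^{2N}).
\]
By the Fej\'er--Riesz theorem the nonnegative trigonometric polynomial $1-|a|^2$ equals $|b|^2$ for some trigonometric polynomial $b$ in $2\kappa$. Clearly $b=O(\kappa^N)$. Regarding $e^{2i\kappa}$ as the shift $l\to l+1$, we define
\begin{equation}\label{high}
U=Z^{-1}\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}Z ,
\end{equation}
a unitary difference operator of period $2$. By (W1), $Z$ takes $e^{i\kappa n}$ into $(\mu_0,\mu_1)e^{2i\kappa l}$, with $\mu_0$ bounded and $\mu_1=O(\kappa^N)$. The matrix in eq.~(\ref{high}) multiplies this vector by $e^{-i\lambda\kappa^2}$ up to $O(\kappa^N)$, and $Z^{-1}=Z^*$ has finite range. Hence eq.~(\ref{order}) holds with $\theta=1$ and $q=p+2$.

We can now compare the discrete and the continuous solutions. Given a family of order $p$, we take $J$ with $N\ge p$. For $\psi_0\in L^2$ we set $f=E\psi_0$ and define the lattice solution and its interpolation by
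\begin{equation}\label{num}
\psi^{(m)}=E_h^{-1}U^mJ^*f,\qquad \Psi^{(m)}=E^{-1}JE_h\psi^{(m)} .
\end{equation}
The interpolation is local as well. As $J$ is an isometry, the splitting which led to eq.~(\ref{split}) shows that $\Psi^{(m)}(x)$ depends only on the $\psi^{(m)}_j$ with $0\le x/h-j\le2N-1$. Also $\|\Psi^{(m)}\|^2=M$. Since $\|D^kJ^*f\|\le\|\partial_x^kf\|$, Theorem \ref{t2} identifies $\psi^{(m)}$ with the solution of eq.~(\ref{six}), in the Crank--Nicolson case, whenever $\tau\|f\|_{H^2}^2<1$ or $\tau\|f\|^2<2h^2$.

By eqs.~(\ref{sol}, \ref{lip}),
\begin{equation}\label{red}
\|\Psi^{(m)}-\psi(m\tau)\|\le2\,\|(JU^mJ^*-e^{im\tau\partial_x^2})f\| .
\end{equation}
Let first $f\in H^q$, and let $f_1$ be its part with frequencies $|k|<\kappa_0/h$, so that $\|f-f_1\|\le Ch^p\|f\|_{H^p}$. With $\mu(\kappa)=\int\chi(x)e^{i\kappa x}dx$, a bounded function, we introduce
\[
v_n(t)=\frac1{\sqrt{2\pi}}\int\hat f_1(k)\,\mu(kh)\,\theta_n(kh)\,e^{i(knh-k^2t)}dk .
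\]
For $\theta=1$ this is $J^*e^{it\partial_x^2}f_1$. If $\omega_n(k)$ is $d$-periodic in $n$ and $|\omega_n(k)|\le\omega(k)$, the Parseval identity on each residue class modulo $d$ shows that the sequence $(2\pi)^{-1/2}\int_{|k|<\pi/(dh)}\omega_n(k)e^{iknh}dk$ has norm at most $\|\omega\|_{L^2}$. Thus eqs.~(\ref{order}) give
\begin{align*}
\|v(t)-J^*e^{it\partial_x^2}f_1\|&\le Ch^p\|f\|_{H^p},\\
\|Uv(t)-v(t+\tau)\|&\le C\tau h^p\|f\|_{H^q}.
\end{align*}
As $U$ is unitary, the second inequality adds up to $\|U^mv(0)-v(m\tau)\|\le Cm\tau h^p\|f\|_{H^q}$. Using the first one at $t=0$ and $t=m\tau$, and then (W2), we bound the right hand side of eq.~(\ref{red}) by $Ch^p(1+m\tau)\|f\|_{H^q}$.

The operators in eq.~(\ref{red}) have norm at most $2$, and $H^q$ is dense in $L^2$. So for every $f\in L^2$ the error tends to zero with $h$, uniformly for $0\le m\tau\le T$.

The same is true of the lattice values, without interpolation. Let $J_0$ be the isometry which takes a sequence to the step function with those values on the cells $[nh,(n+1)h)$, and let $\phi=U^mJ^*f$. We have just seen that $\|\phi-J^*e^{im\tau\partial_x^2}f\|\to0$. As $\int\chi=1$, the contractions $J_0J^*$ tend strongly to the identity, hence uniformly on the compact set $\{e^{it\partial_x^2}f:0\le t\le T\}$. So $\|J_0\phi-e^{im\tau\partial_x^2}f\|\to0$ uniformly in $m$. By compactness again, the largest mass of $J_0\phi$ in one cell, $\sup_nh|\phi_n|^2$, tends uniformly to zero. On the $n$th cell the function $P$ of eq.~(\ref{E}) built from $J_0\phi$ lies between $P_n$ and $P_n+2h|\phi_n|^2$. Therefore $\|J_0\psi^{(m)}-E^{-1}J_0\phi\|\le\|\phi\|\sup_nh|\phi_n|^2\to0$, and eq.~(\ref{lip}) concludes the argument. We collect these results.

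\begin{theorem}\label{t4}
For every family of unitary schemes of order $p$, and every $\psi_0\in H^q$,
\[
\|\Psi^{(m)}-\psi(m\tau)\|_{L^2}\le C\,h^p\,(1+m\tau)\,\|E\psi_0\|_{H^q},\qquad m\ge0,
\]
with $C$ independent of $h$, $m$ and $\psi_0$. For every $\psi_0\in L^2$, both $\Psi^{(m)}$ and the step function $J_0\psi^{(m)}$ converge in $L^2$ to the solution of eq.~(\ref{KE}) as $h\to0$, uniformly on bounded time intervals. For every $p\geq1$ and every value of $\tau/h^2>0$, eqs.~(\ref{expl}, \ref{high}) provide an explicit, local, mass conserving and exactly linearizable equation of order $p$, with $q=p+2$.
\end{theorem}

This convergence fails for the equation of \cite{LS}. For the Euler scheme with fixed $\lambda$ one has $\|JU^mJ^*\|=\|U^m\|=(1+16\lambda^2)^{m/2}$. Taking for $m$ the integer part of $1/\tau$, the uniform boundedness principle gives a datum $\psi_0\in L^2$ for which $\|\Psi^{(m)}\|^2=\frac12\log(1+2\|JU^mJ^*f\|^2)$ is unbounded as $h\to0$.

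\begin{thebibliography}{99}
\bibitem{AAD} M.J. Ablowitz, C.D. Ahrens and S. De Lillo, On a ``quasi'' integrable discrete Eckhaus equation, \emph{J. Nonlinear Math. Phys.} {\bf 12} Suppl. 1 (2005) 1--12.
\bibitem{AL} M.J. Ablowitz and J.F. Ladik, A nonlinear difference scheme and inverse scattering, \emph{Stud. Appl. Math.} {\bf 55} (1976) 213--229.
\bibitem{CD} F. Calogero and S. De Lillo, The Eckhaus PDE $i\psi_t+\psi_{xx}+2(|\psi|^2)_x\psi+|\psi|^4\psi=0$, \emph{Inverse Problems} {\bf 3} (1987) 633--682.
\bibitem{CE} F. Calogero and W. Eckhaus, Nonlinear evolution equations, rescalings, model PDEs and their integrability: I, \emph{Inverse Problems} {\bf 3} (1987) 229--262.
\bibitem{daub} I. Daubechies, Orthonormal bases of compactly supported wavelets, \emph{Commun. Pure Appl. Math.} {\bf 41} (1988) 909--996.
\bibitem{deraedt} H. De Raedt, Product formula algorithms for solving the time dependent Schr\"odinger equation, \emph{Comput. Phys. Rep.} {\bf 7} (1987) 1--72.
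\bibitem{GNVW} D. Gross, V. Nesme, H. Vogts and R.F. Werner, Index theory of one dimensional quantum walks and cellular automata, \emph{Commun. Math. Phys.} {\bf 310} (2012) 419--454.
\bibitem{haah} J. Haah, Product decomposition of periodic functions in quantum signal processing, \emph{Quantum} {\bf 3} (2019) 190.
\bibitem{kitaev} A. Kitaev, Anyons in an exactly solved model and beyond, \emph{Ann. Phys.} {\bf 321} (2006) 2--111.
\bibitem{kundu} A. Kundu, Landau--Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, \emph{J. Math. Phys.} {\bf 25} (1984) 3433--3438.
\bibitem{LS} D. Levi and C. Scimiterna, The Kundu--Eckhaus equation and its discretizations, \emph{J. Phys. A} {\bf 42} (2009) 465203, arXiv:0904.4844.
\bibitem{meyer} D.A. Meyer, From quantum cellular automata to quantum lattice gases, \emph{J. Stat. Phys.} {\bf 85} (1996) 551--574.
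\bibitem{strang} G. Strang, Wavelets and dilation equations: a brief introduction, \emph{SIAM Rev.} {\bf 31} (1989) 614--627.
\bibitem{suris} Yu.B. Suris, \emph{The Problem of Integrable Discretization: Hamiltonian Approach} (Birkh\"auser, Basel, 2003).
\bibitem{tsuchida} T. Tsuchida, A systematic method for constructing time discretizations of integrable lattice systems: local equations of motion, \emph{J. Phys. A} {\bf 43} (2010) 415202, arXiv:0906.3155.
\bibitem{VZP} M. Vanicat, L. Zadnik and T. Prosen, Integrable Trotterization: local conservation laws and boundary driving, \emph{Phys. Rev. Lett.} {\bf 121} (2018) 030606.
\bibitem{yang} C.N. Yang, Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, \emph{Phys. Rev. Lett.} {\bf 19} (1967) 1312--1315.
\end{thebibliography}

\end{document}
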